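# A PTAS for the Weighted Disk Cover Problem with Bounded Radius Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum weight disk cover (WDC) problem is to cover a given set of points in the plane by a cheapest subset of a given set of weighted disks. Li and Jin found a polynomial-time approximation scheme (PTAS) for disks of equal radius. They left open the case where the ratio between the largest and the smallest radius is bounded. For this case, only constant factor approximations and a quasi-polynomial time scheme were known. We give a deterministic PTAS for every fixed ratio and arbitrary weights. It extends to instances with an unbounded range of radii, provided that disks sharing an input point have comparable radii. It also yields a PTAS for maximum lifetime coverage with sensing radii of bounded ratio.

## 1 Introduction

In a geometric set cover problem, the elements are points and the sets are geometric objects. Geometry often permits much better approximations than the logarithmic factor available for general set cover. Disks are a basic example, and they model the sensing ranges in a wireless network. We study the following problem.

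**Definition 1.** Weighted Disk Cover (WDC): The input is a set $P$ of $m$ points and a set $\mathcal D$ of $n$ closed disks in $\mathbb R^2$, with a weight $w(u)\ge 0$ for each disk $u$. The task is to find a subset of $\mathcal D$ of minimum total weight that covers $P$. The *radius ratio* of the instance is the largest radius divided by the smallest.

### 1.1 Previous Results and Our Contribution

The problem is NP-hard already for unit disks and unit weights [10]. With unit weights, local search gives a PTAS for arbitrary disks [19]. That method has not been made to work with weights. For instance, the recent extension to regions of bounded piercing degree gives a PTAS without weights and a constant factor with weights [6].

For weighted unit disks, Ambühl et al. [4] obtained the first constant factor, which later work reduced (see, e.g., [11]). Erlebach and van Leeuwen [12] gave a PTAS for weighted unit squares. Li and Jin [16] then gave a PTAS for weighted unit disks, with running time $n^{O(1/\epsilon^9)}$.

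Less is known when the radii differ. Quasi-uniform sampling gives a constant factor [20, 9], and Mustafa, Raman and Ray [18] gave a quasi-polynomial time approximation scheme. Li and Jin observed that their method depends on the radii being equal, and proposed bounded radius ratio as the next case to settle. To our knowledge, no PTAS was known even for two distinct radii. We settle this case.

**Theorem 2.** *For every $\rho\ge1$ and $\epsilon\in(0,1/2)$, there is a deterministic $(1+\epsilon)$-approximation algorithm for WDC with radius ratio at most $\rho$. Its running time is $(n+m)^{O(b)}$, where*
$$b=\rho^{O(1)}\cdot 2^{O(\epsilon^{-1}\log^2(1/\epsilon))}.$$

The improvement over [16] is in the class of instances. For $\rho=1$, the exponent in [16] is smaller than ours. Some dependence of the exponent on $\epsilon$ is necessary under the exponential time hypothesis [17]. Section 9 relaxes the assumption on the radii further and gives an application to sensor networks. The case of completely arbitrary radii remains open.

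## 2 Our Approach: A High Level Overview

We scale the instance so that all radii lie in $[1,\rho]$. The algorithm is a dynamic program over subsets of $P$ with short descriptions, and it may pay for the same disk several times. Three notions make this precise.

1. (Assignment) An *assignment* partitions $P$ into sets called *copies*. Each copy is attached to a disk containing it, and has the weight of that disk. The weight of the assignment is the total weight of its copies. A copy *crosses* $X\subseteq P$ if it has points both inside and outside $X$.
2. (Recursive Partition) A *recursive partition* of $P$ is a binary tree of nonempty sets. Its root is $P$, its leaves are singletons, and each inner node is the disjoint union of its two children. Its *width* is the largest number of copies crossing a node.
3. (Simple Set) A subset of $P$ is *$b$-simple* if it is a union of at most $b$ sets, each the intersection of $P$ with at most 14 halfplanes.

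Theorem 2 rests on the following structural statement.

**Lemma 3.** *Let $S$ be a cover of $P$, and let $b$ be as in Theorem 2. There are an assignment of weight at most $(1+\epsilon)w(S)$ and a recursive partition of width at most $b$ whose nodes are all $b$-simple.*

The proof has two parts. Random choices occur only in this proof, and not in the algorithm.

**Constructing the lanes:** Inside a block of constant size, we set aside a constant number of disks of $S$. The points they leave uncovered lie very close to the boundaries of the other disks that cover them. We arrange the points in a constant number of linearly ordered *lanes*, each covered from two sides.

Along one side, the disks form a nested pattern. Unit disks produce no nesting, whereas unequal disks can nest to any depth. This is the main new difficulty, because the nestings on the two sides of a lane need not be aligned.

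**Constructing the recursive partition:** We group the nested disks into chains and activate the chains from heaviest to lightest. From time to time we split the current set of points with a graph separator. Inactive disks are light enough to be duplicated at every split. For active disks we move the cut to a random nearby position, in such a way that each of them is duplicated with small total probability.

Several ingredients come from earlier work. The dynamic program follows the polygon-based one of Adamaszek and Wiese [1]. Covering a strip from two sides by envelopes goes back to [4]. Setting aside a few disks per small cell, and the difficulty caused by a disk that is needed in two places, appear in [16]. We also use shifting [15], layering [5], long-path decompositions [7], and the accounting of recursive separators from [13]. The trajectories in Section 7 are orbits of interval pairings, as studied in [2].

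## 3 Lane Systems

The two parts of the proof communicate through the following combinatorial object.

**Definition 4 (Lane System).** A *$k$-lane system* consists of points $1,\dots,N$, divided into at most $k$ intervals called *lanes*. Each lane has two *sides*, with signs $+$ and $-$. Each point is either *blank*, or is placed on one side of its lane and belongs to one weighted copy. We require the following properties.

- **P1.** (At Most Two Sides) The points of a copy lie on one side, or on two sides of different lanes. The copy is called *local* in the first case and *long* in the second.
- **P2.** (Non-crossing) No side has points $p_1<p_2<p_3<p_4$ with $p_1,p_3$ in one copy and $p_2,p_4$ in another.
- **P3.** (Long Copies Are Outermost) On any side, no point of a long copy lies between two points of another copy. In particular, the long copies on a side are linearly ordered.
- **P4.** (Few Bundles) The long copies are partitioned into at most $k$ *bundles*. The copies of a bundle use the same two sides and are consecutive among the long copies on each. Their orders on the two sides are equal or opposite.

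To *subdivide* a copy is to partition it into several copies, each with the weight of the original.

## 4 Simplifying the Problem

A *block* is a square of side $2\rho/\epsilon$. We state the two main lemmas here and prove them in Sections 6 and 7.

**Lemma 5.** *Let $S$ be a set of disks that meet a block and cover its points. There are $k=(\rho/\epsilon)^{O(1)}$, a set $G\subseteq S$ of at most $k$ disks, and a $k$-lane system on the points of the block such that:*

1. *the blank points are those covered by $G$;*
2. *each copy is attached to a disk of $S\setminus G$ containing it, and the copies have total weight at most $(1+\epsilon)w(S\setminus G)$;*
3. *every interval inside a lane is a 16-simple subset of $P$.*

**Lemma 6.** *For $k\ge1$ and $\delta\in(0,1/2)$, there is $B=k^2\,2^{O(\delta^{-1}\log^2(1/\delta))}$ with the following property. In any $k$-lane system of total weight $W$, the copies can be subdivided so that:*

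1. *their total weight is at most $(1+4\delta)W$;*
2. *there is a recursive partition of width at most $4B$ in which every node is a union of at most $B$ intervals.*

*Proof of Lemma 3.* Tile the plane by a randomly shifted grid of blocks. A disk meets at most $(1+\epsilon)^2$ blocks in expectation. Fix a shift for which giving each block its own duplicate of every disk of $S$ meeting it costs at most $(1+\epsilon)^2w(S)$.

Split $P$ recursively along grid lines until each part lies in one block. These nodes are 1-simple, and no copy will cross them.

In each block, apply Lemma 5 and then Lemma 6 with $\delta=\epsilon$. Assign the blank points to the disks of $G$, using at most one copy per disk. Each node is then crossed by at most $4B+k$ copies. It is a union of at most $B+k$ intervals inside lanes, so it is $16(B+k)$-simple.

The total weight is at most $(1+\epsilon)^3(1+4\epsilon)w(S)$. Dividing $\epsilon$ by a constant finishes the proof. ∎

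## 5 Dynamic Programming

A state is a pair $(X,K)$, where $X$ is a nonempty $b$-simple set and $K\subseteq\mathcal D$ has at most $b$ disks. The disks of $K$ are regarded as already paid for.

If $X=\{p\}$, let $T(X,K)=0$ when $K$ covers $p$. Otherwise let it be the least weight of a disk containing $p$. For larger $X$, let
$$T(X,K)=\min\big\{w((K_1\cup K_2)\setminus K)+T(X_1,K_1)+T(X_2,K_2)\big\},$$
where the minimum is over all pairs of states such that $X$ is the disjoint union of $X_1$ and $X_2$. An empty minimum is $\infty$.

**Theorem 7.** *The table yields a cover of weight at most $T(P,\emptyset)$, and $T(P,\emptyset)\le(1+\epsilon)\mathsf{OPT}$.*

*Proof.* By induction, tracing back from a finite entry $T(X,K)$ gives disks of total weight at most $T(X,K)$ that, together with $K$, cover $X$. This proves the first claim.

For the second, apply Lemma 3 to an optimal cover. For a node $X$, let $K(X)$ be the set of disks attached to the copies crossing $X$. We show that $T(X,K(X))$ is at most the total weight of the copies contained in $X$.

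At a leaf, the copy holding the point either crosses the leaf or is contained in it, so the bound holds. Now let $X$ have children $X_1,X_2$. A copy that crosses a child but does not cross $X$ is contained in $X$ and in neither child. These copies pay for $(K(X_1)\cup K(X_2))\setminus K(X)$, and the bound follows by induction. At the root, $K(P)=\emptyset$. ∎

## 6 Constructing the Lanes

This section proves Lemma 5. Here and in the appendix, $O(\cdot)$ hides factors polynomial in $\rho$. Let $\beta$ be $\epsilon$ divided by a sufficiently large polynomial in $\rho$, and put
$$\mu=\beta^4,\qquad \sigma=\beta^6,\qquad \tau=\beta^{40}.$$

Enlarge the disks of $S$ slightly, without changing which points they cover, so that their circles are distinct and contain no input point. Increase $\rho$ accordingly.

A disk $u$ has center $c_u$, radius $r_u$ and power function $f_u(y)=r_u^2-|y-c_u|^2$. The *tilt* of a direction is its angle with a horizontal line, a number in $[0,\pi/2]$.

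### 6.1 Representatives

Divide the space of triples $(c_u,r_u)$ into cubes of side $\tau$. Disks of $S$ in the same cube have the same *type*. Choose one *representative* of each type.

A point of $\partial v$ is *exposed* if it lies in the interior of no disk of the type of $v$. The disk $v$ is *exceptional* if it has three exposed points at pairwise distances at least $\sigma$.

**Lemma 8.** *Each type has $O(\sigma^{-3})$ exceptional disks.*

The proof is in Appendix A. Let $G$ consist of the representatives and the exceptional disks, so $|G|=(\rho/\epsilon)^{O(1)}$. A point of the block that $G$ does not cover is *open*. Every disk lies within distance $3\tau$ of its representative. Hence
$$f_u(p)\le O(\tau)\quad\text{for every open point }p\text{ and every }u\in S.\tag{1}$$

For each $v\notin G$, fix a maximal set of exposed points at pairwise distances at least $\sigma$, and call them the *poles* of $v$. There are at most two poles, and every exposed point of $v$ is within $\sigma$ of a pole.

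### 6.2 Lanes and Tips

Rotate the coordinate axes by a uniformly random angle. Then lay down a grid of $\mu\times\mu$ squares with a uniformly random shift. Almost surely, no input point lies on a grid line or shares a coordinate with another input point or with an intersection point of two circles.

A square without open points forms one lane, ordered by $x$-coordinate. Consider a square $Q$ containing an open point. A type is *present* at $Q$ if its representative is within distance $\mu$ of $Q$. Its *direction* is the direction from the center of $Q$ to the center of the representative. The direction and tilt of a disk at $Q$ are those of its type.

The representative misses a point of $Q$. So for every disk $u$ of a present type and every $y\in Q$,
$$|y-c_u|=r_u\pm O(\mu),\ \text{ and the direction of }c_u-y\text{ is within }\beta/10\text{ of that of the type.}\tag{2}$$

**Lemma 9.** *Four lines cut $Q$ into cells of two kinds. In a cell of the first kind, every open point is covered by a disk of tilt greater than $\beta$. In a cell of the second kind, every open point is covered by a disk of tilt less than $3\beta$.*

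The proof is in Appendix A. We form two lanes in $Q$, and give each of their sides a *family* of disks.

1. (Main Lane) It consists of the points in cells of the first kind, ordered by $x$-coordinate. Its families are the present types of tilt greater than $\beta$ that point upward (side $+$) and downward (side $-$).
2. (Auxiliary Lane) It consists of the other points, ordered by $y$-coordinate. Its families are the present types of tilt less than $3\beta$ that point right (side $+$) and left (side $-$).

An interval of a lane, restricted to one cell, is cut out by 14 halfplanes: four each for the block, the square and the cell, and two for the interval. There are at most 16 cells, which gives item 3 of Lemma 5. We concatenate the lanes in any order.

**Assigning the points:** Place an open point on side $+$ if that family covers it, and on side $-$ otherwise. We describe the assignment for the upward family of a main lane. The other three cases are rotations of this one.

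By (2) and $\mu=\beta^4$, each disk $u$ of the family has its center at least $\beta/2$ above $Q$. Its lower arc is the graph of a function $g_u$ over the $x$-range of $Q$, with slope $O(1/\beta)$. A point $p\in Q$ lies in $u$ exactly when $p_y\ge g_u(p_x)$.

Assign $p$ to the disk $v$ of the family that minimizes $g_v(p_x)$. Then $v$ contains $p$, so $v\notin G$. Call $t=(p_x,g_v(p_x))$ the *tip* of $p$, and also a tip of $v$.

The tip lies in the interior of no disk of the family. Since families consist of whole types, it is an exposed point of $v$. Moreover $f_v(p)\ge\beta|p-t|$, so (1) gives
$$|p-t|=O(\tau/\beta),\qquad f_u(t)\le O(\tau/\beta)\ \text{ for all }u\in S.\tag{3}$$

Two circles cross at most twice. Thus no two disks alternate four times along a side, and P2 holds.

### 6.3 Rare and Regular Disks

A disk $v\notin G$ is *rare* if one of its poles $z$ is within $4\sigma$ of a grid line, or if $c_v-z$ has tilt less than $5\beta$ for one of its poles $z$. Otherwise $v$ is *regular*. The poles were fixed before the grid, so $v$ is rare with probability $O(\sigma/\mu+\beta)=O(\beta)$.

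Every point assigned to $v$ is within $2\sigma$ of a pole. So $v$ is used in at most 8 squares and on at most 16 sides. A rare disk receives a separate copy on each side where it is used. A regular disk receives a single copy. The expected total weight is $(1+O(\beta))w(S\setminus G)$, and we fix a grid for which item 2 of Lemma 5 holds.

Each tip of a regular disk lies in the square of a pole, at distance at least $3\sigma$ from the grid lines. The disk has tilt at least $4\beta$ at that square. So a regular disk is used in at most two squares, and in each only on one side of the main lane. This gives P1.

The next lemma says that a tip of a regular disk can lie inside another disk only near a crossing of the two circles.

**Lemma 10.** *Let $t$ be a tip of a regular disk $v$, and suppose that $t$ lies in the interior of $u\in S$. If $\partial u$ and $\partial v$ cross at $z$ and $z'$, then $|tz|\cdot|tz'|=O(\beta^{38})$.*

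*Proof.* The type of $u$ is present at the square containing $t$, but $u$ is not in the family of $v$. So the directions of their types differ by at least $3\beta$. By (2), $|c_u-c_v|\ge\beta$.

The function $f_u-f_v$ is affine, has gradient $2(c_u-c_v)$, and vanishes on the line $zz'$. By (3), the distance from $t$ to this line is $O(\tau/\beta^2)$. Since $t,z,z'\in\partial v$, that distance equals $|tz||tz'|/(2r_v)$. ∎

**Lemma 11.** *Property P3 holds. Property P4 holds with $(\rho/\epsilon)^{O(1)}$ bundles.*

The proof uses Lemma 10 and elementary geometry, and appears in Appendix A. The number of lanes is also $(\rho/\epsilon)^{O(1)}$, so Lemma 5 follows.

## 7 Constructing the Recursive Partition

This section proves Lemma 6. Here $O(\cdot)$ hides only absolute constants. Set
$$q=\lceil10/\delta\rceil,\qquad g=2\lceil\delta^{-1}\ln(2/\delta)\rceil,\qquad H=q^g,\qquad \ell=2H+1.$$
Let $B$ be the least multiple of 32 above $Ck^2\ell^5/\delta^2$, for a large absolute constant $C$.

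The construction has five steps.

- (Section 7.1) We connect the points of each copy by links and group the copies into chains.
- (Section 7.2) We activate the chains one at a time and describe the active links by maps between intervals.
- (Section 7.3) We show how to split a region, with a choice among $H$ positions for each part of the cut.
- (Section 7.4) We make these choices so that each link is unlikely to be deleted.
- (Section 7.5) We bound the width and the total weight.

### 7.1 Links and Chains

On each side, join every two consecutive points of a copy by a *link*. For a long copy, add one more link between its first points on its two sides. The links of a copy form a tree.

We subdivide copies by deleting links. Each deletion adds the weight of the link's owner to the total, so we give the link this weight. Our goal is to delete links of total weight at most $4\delta W$.

A link with both ends on one side *encloses* the real numbers between its ends. It also encloses the copies having a point on that side strictly between its ends. By P2 and P3, an enclosed copy is local and lies entirely between the ends.

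The *parent* of an enclosed copy is the owner of the innermost link enclosing it. This defines a forest in which long copies are roots. The *height* of a copy is the maximum weight of a downward path starting at it.

Each local copy with children chooses a child of maximum height as its *successor*. Its link enclosing the successor is its *main link*. The maximal paths of successors partition the local copies into *chains*. The weight of a chain is the height of its first copy, and the main links of a chain are nested.

Number the chains $1,2,\dots$ so that their weights satisfy $W_1\ge W_2\ge\cdots$. Break ties in favor of chains that start closer to a root. Put $W_i=0$ past the last chain. Finally, let chain 0 consist of all long copies. The main link of a long copy is the link joining its two sides.

At *stage* $i$, the copies in chains $0,\dots,i$ are *active*. Ancestors of active copies are active.

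**Lemma 12.** *At stage $i\ge1$, the links of inactive copies that enclose a given non-integer have total weight at most $2W_i$.*

*Proof.* On each of the two sides, these links are nested, so their owners lie on a downward path. Their weight is at most the height of the outermost owner. This is at most the weight of its chain, which is inactive. ∎

### 7.2 Threads and Regions

We extend the main links to continuous families. A *thread* joins two elements of $\mathbb R\times\{+,-\}$. Fix an irrational $\zeta\in(0,1/3)$.

Consider a chain $i\ge1$ with main links $(l_1,r_1),\dots,(l_a,r_a)$, listed from outermost to innermost, on a side of sign $s$. Let
$$\varphi:(l_1-\zeta,\ l_a+\zeta)\to(r_a-\zeta,\ r_1+\zeta)$$
send each $l_j$ to $r_j$, be linear in between, and have slope $-1$ on the two end pieces. The threads of the chain join $(x,s)$ to $(\varphi(x),s)$.

For each bundle, interpolate its main links in the same way, with slope $+1$ or $-1$ on the end pieces. These are the threads of chain 0, and they form the system at stage 0.

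At stage $i\ge1$, if chain $i$ has main links, put $J=[l_1-\zeta,r_1+\zeta]$. First discard every thread with an end in $J\times\{s\}$. Then add the threads of chain $i$. We record four consequences.

1. (Main Links Persist) No main link is ever discarded. Indeed, a point of $J$ on that side belongs to the first copy of chain $i$ or to one of its descendants, and these were inactive before stage $i$.
2. (Trajectories) Each pair $(x,s)$ is an end of at most one thread. Ignoring signs, the threads form a graph of maximum degree two on $\mathbb R$. Its components are called *trajectories*. A trajectory consists entirely of rationals or entirely of irrationals.
3. (Earlier Stages) A thread of chain $j$ that is present at stage $i$ was present at all stages from $j$ to $i$. Hence a segment of a current trajectory that uses only chains numbered at most $j$ is also a segment of a trajectory of stage $j$.
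4. (Bounded Genus) Draw the threads of chains $i\ge1$ as arcs above or below the line, according to their sign. The discarding rule ensures that they do not cross, and that none encloses an end of a thread of chain 0 on its side. By P4, the threads of each bundle can then be drawn through one strip attached to the boundary of a large rectangle. So the line and the threads embed in a surface of Euler genus $O(k)$.

**Breakpoints:** The threads come in finitely many *bands*. A band consists of threads of one chain that match two open intervals monotonically. We maintain a growing set $Z$ of irrational *breakpoints* that contains the endpoints of all bands.

Stage 0 needs at most $4k$ breakpoints. A later stage needs at most six more: the ends of $J$, their former partners, $l_a+\zeta$ and $r_a-\zeta$. In addition, if the first copy of chain $i$ is enclosed, and $(p,p')$ is the innermost link enclosing it, we add $p+\zeta$ and $p'+\zeta$ at stage $i$.

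After the last chain we run one further stage for each point $p$, which only adds $p+\zeta$. Thus every stage $i\ge1$ adds at most eight breakpoints.

**Regions:** A *region* $R$ is a finite union of open intervals with irrational endpoints and disjoint closures. Let $M(R)=\partial R\cup(Z\cap R)$, and call $|M(R)|$ the *size* of $R$.

The number of integers $p\in R$ with $p+\zeta\in Z$ is at most the size of $R$. This is because $p+\zeta\in R$ for all but at most one such $p$ in each interval of $R$.

We start with the region $(-\zeta,N+1+\zeta)$, whose size is at most $4k+2\le 3B/4$. After each stage, we *split* every region of size at least $B$. That is, we replace it by two disjoint regions that cover it up to finitely many irrational points. Whenever a split creates a new boundary point, we delete all links of inactive copies that enclose this point.

### 7.3 Splitting a Region

We use the separator theorem of Alon, Seymour and Thomas [3] in the following form. Suppose a graph has $n'$ vertices with nonnegative weights and has no $K_h$ minor. Then its vertices can be partitioned into $A,\Sigma,A'$ so that $|\Sigma|\le h^{3/2}\sqrt{n'}$, no edge joins $A$ to $A'$, and each of $A,A'$ carries at most $2/3$ of the weight. Graphs of Euler genus $O(k)$ exclude $K_h$ for some $h=O(\sqrt k)$.

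A *tower* in $R$ is a family of trajectory segments inside $R$, each with $H$ threads, such that the $j$-th threads of all segments belong to one chain, for every $j$. These $j$-th threads form *row* $j$ of the tower. In the next lemma, only threads with rational ends are considered.

**Lemma 13.** *Let $R$ have size between $B$ and $B+8$. There are towers in $R$, with no thread in two rows, such that for every choice of one row from each tower, $R$ has a split with these properties:*

1. *both parts have size at most $3B/4$;*
2. *there are at most $\nu=\delta B/64$ new boundary points;*
3. *a thread with both ends in $R$ is separated exactly when it lies in a chosen row.*

*Proof.* Write $M=M(R)$. Cut $R$ at every point that can be reached from $M$ along at most $\ell$ threads. This produces $O(\ell B)$ open intervals, called *cells*.

Trajectories leaving a cell with the same sign run in parallel for $\ell$ steps, or until they all end or all leave $R$. To see this, note that an interval without breakpoints either lies in one band of that sign or meets none. Its image contains no point of $M$, by the definition of the cells. So the image lies outside $R$, or lies inside $R$ and again has no breakpoints.

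Join two cells if they share an endpoint or are connected by a thread. The resulting graph has Euler genus $O(k)$. Give each point of $M$ to one cell of which it is an endpoint, and weight each cell by the number of points it receives. The separator theorem gives $A,\Sigma,A'$ with $|\Sigma|=O(k\sqrt{\ell B})$.

Let $X$ be the union of the cells of $A$, with adjacent cells merged. Its boundary points inside $R$ are endpoints of cells of $\Sigma$. Every thread from $X$ to $R\setminus X$ ends in a cell of $\Sigma$.

Cut the cells of $\Sigma$ further, at all points within $\ell$ threads of $\partial X\cap R$. This gives $O(\ell|\Sigma|)$ subcells. For $\ell$ steps, each image of a subcell lies entirely inside $X$ or entirely outside it.

An *exit* is a subcell $I_1$, together with a sign, whose threads of that sign lead to an interval $I_0\subseteq X$. Follow the trajectories away from $I_0$ through the intervals $I_1,I_2,\dots$, for as long as they continue inside $R\setminus X$. There are two cases.

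- If they stop after at most $2H$ intervals, add all these intervals to $X$.
- Otherwise, the segments from $I_0$ to $I_H$ form a tower, whose row $j$ joins $I_{j-1}$ to $I_j$. If row $j$ is chosen, add $I_1,\dots,I_{j-1}$ to $X$.

All additions are determined from the original set $X$. Let $R_1$ be the enlarged set, with adjacent intervals merged, and let $R_2$ be the rest of $R$.

To check item 3, consider a maximal segment of a rational trajectory in $R\setminus X$. If no thread joins it to $X$, it stays in $R_2$. If it is joined to $X$ and has at most $2H$ points, it moves entirely into $R_1$.

Otherwise it has at least $2H+1$ points. At each end joined to $X$, it loses only the points preceding the chosen row. The first $H$ threads from its two ends are distinct. Hence no thread lies in two rows, and exactly the chosen rows are separated.

We added $O(\ell^2|\Sigma|)=O(k\ell^{5/2}\sqrt B)$ intervals. For large $C$, this gives item 2.

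The added intervals contain no point of $M$. So a point of $M$ in the closure of $R_1$ was given to a cell of $A$, or is an endpoint of an added interval or of a cell of $\Sigma$. The same holds for $R_2$ with $A'$ in place of $A$. Both sizes are therefore at most
$$\tfrac23(B+8)+O(k\ell^{5/2}\sqrt B)\le\tfrac34B.\qquad∎$$

### 7.4 Choosing the Rows

Every main link in a chosen row must be deleted. Since a link may lie in many towers over time, the rows have to be chosen with care.

**Initial deletions:** Before any split, *sample* each chain independently with probability $\delta$, and delete the main links of the sampled chains.

A main link of chain $j$ is *doomed* if its trajectory at stage $j$ has a segment through it that uses at least $g$ distinct chains, none of them sampled. Delete all doomed links as well.

The thread systems do not depend on the sampling or on the splits. A segment as above contains the first $g/2$ distinct chains met in one of the two directions from the link. So a link is doomed with probability at most $2(1-\delta)^{g/2}\le\delta$.

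**The rule for a tower:** We distinguish two cases.

*Case 1: the rows belong to at least $g$ distinct chains.* If one of these chains is sampled, choose one of its rows. Otherwise choose a row with the largest chain number $j$. The segments of the tower were already present at stage $j$, so every main link in this row is doomed. In both situations nothing new is deleted.

*Case 2: the rows belong to fewer than $g$ distinct chains.* We claim that some window of consecutive rows contains its largest chain number exactly $q$ times.

Suppose a sequence has at most $d$ distinct values, and every window contains its maximum fewer than $q$ times. We show that its length is at most $q^d-1$. Removing the occurrences of the maximum leaves at most $q$ windows, each with at most $d-1$ distinct values. By induction, the length is at most $(q-1)+q(q^{d-1}-1)=q^d-1$. Since $H=q^g$, some window contains its maximum at least $q$ times, and we can shorten it.

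Call the $q$ rows with the largest chain number in this window the *candidates*. Choose one candidate uniformly at random and delete its main links.

**Lemma 14.** *Each main link is deleted in Case 2 with probability at most $10/q\le\delta$ over the whole construction.*

*Proof.* Let $e$ be a main link of chain $j$, and consider its trajectory at stage $j$. Walk from $e$ in one direction until the trajectory ends or the next thread has its ends in different current regions. Count the threads of chain $j$ passed, excluding the starting one, and cap the count at $q$.

Let $\Psi$ be the sum of these counts over the two directions. Then $0\le\Psi\le2q$. Regions are only refined, so $\Psi$ never increases.

Suppose that $e$ lies in the $a$-th candidate of a tower. The window uses only chains numbered at most $j$, so it contains a segment of the stage-$j$ trajectory of $e$. This segment lies in one region. Hence the two counts are at least $a-1$ and $q-a$.

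Suppose the $s$-th candidate is chosen. If $s<a$, the first count falls to at most $a-s-1$, so it drops by at least $s$. If $s>a$, the second count drops by at least $q-s+1$. The expected drop of $\Psi$ is thus at least
$$\frac1q\left(\frac{a(a-1)}2+\frac{(q-a)(q-a+1)}2\right)\ge\frac{q^2-1}{4q}\ge\frac q5.$$

It follows that the expected number of splits in which $e$ lies in a candidate is at most $2q/(q/5)=10$. In each such split it lies in just one row, which is chosen with probability $1/q$. ∎

### 7.5 The Width and the Weight

The regions, restricted to the points $1,\dots,N$, form the upper part of our recursive partition. We discard empty sets and repetitions. After the last stage every region has size less than $B$, so it has fewer than $B$ points. We split these sets into singletons arbitrarily. Every node is then a union of at most $B$ intervals.

**The width:** A node inside a final region is crossed by fewer than $B$ copies. Now consider a region $R$ at the moment of its creation, when its size is at most $3B/4$. Every subdivided copy crossing $R$ has an undeleted link with exactly one end in $R$. We count such links.

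Look at the split that separated the ends of the link. Suppose its owner was inactive then. The link encloses a boundary point created at that split or earlier, so it was deleted. If it was an active main link, it lay in a chosen row and was also deleted. So the link is a non-main link of an active copy. There are two possibilities.

- It encloses an active copy. Then it is the innermost link enclosing some active child of its owner. This child is not a successor, so it starts an active chain. Thus the end $p\in R$ of the link satisfies $p+\zeta\in Z$. There are at most $B$ such points $p$, each on at most two non-main links.
- It encloses no active copy. It encloses some point of $\partial R$, and it is the innermost link of an active copy that encloses this point on its side. There are at most two such links for each point of $\partial R$.

The width is therefore at most $4B$.

**The weight:** Sampled, doomed and Case 2 links have expected total weight at most $3\delta W$. It remains to bound the links deleted at new boundary points.

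Consider the sum of $\max(0,|M(R)|-3B/4)$ over the current regions. It starts at 0. Each stage raises it by at most 8, and each split lowers it by at least $B/4$. So the $s$-th split takes place at stage $sB/32$ or later. By Lemmas 12 and 13, these deletions have total weight at most
$$\sum_{s\ge1}2\nu\,W_{sB/32}\le 2\nu\cdot\frac{32}{B}\sum_{i\ge1}W_i\le\delta W.$$

The expected deleted weight is at most $4\delta W$, so some outcome achieves this bound. This proves Lemma 6.

## 8 Time Complexity

Halfplanes cut out $O(m^2)$ distinct subsets of $P$. Hence there are $m^{O(b)}$ sets that are $b$-simple, and they can be listed in $m^{O(b)}$ time. There are $(n+1)^{O(b)}$ choices for $K$. Filling the table in order of increasing $|X|$ therefore takes $(n+m)^{O(b)}$ time.

By Lemmas 5 and 6,
$$b=16(B+k)=\rho^{O(1)}\,2^{O(\epsilon^{-1}\log^2(1/\epsilon))}.$$
Together with Theorem 7, this proves Theorem 2.

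## 9 Applications

### 9.1 Locally Comparable Radii

The bound on the radii is needed only for disks that compete for the same point.

**Theorem 15.** *For every fixed $\rho$, WDC has a PTAS on instances in which any two disks containing a common input point have radii within a factor $\rho$ of each other.*

*Proof.* Assume $\rho\ge2$. Let $s(p)$ be the least radius of a disk containing $p$, and call $\lfloor\log_\rho s(p)\rfloor$ the level of $p$. The points of a disk of radius $r$ have $s(p)\in[r/\rho,r]$, so they occupy at most two consecutive levels.

Divide the levels into groups of $a=\lceil1/\epsilon\rceil$ consecutive levels. There are $a$ possible offsets, and each disk meets two groups for at most one of them. So for some offset, the optima of the groups sum to at most $(1+\epsilon)\mathsf{OPT}$.

The disks containing points of one group have radius ratio at most $\rho^{a+1}$. Apply Theorem 2 to every group for every offset, and return the best union. ∎

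### 9.2 Maximum Lifetime Coverage

In this problem we are given targets and sensors, and each sensor may be active for one unit of time in total. We seek a schedule of sensor sets, each covering all targets, of maximum total duration.

Using the Garg–Könemann method [14], Berman et al. [8] showed that an $\alpha$-approximation for minimum weight sensor cover gives a $(1+\epsilon)\alpha$-approximation for maximum lifetime coverage. Li and Jin [16] deduced a PTAS for equal sensing radii. Theorem 2 gives the following extension.

**Theorem 16.** *Maximum lifetime coverage in the plane has a PTAS whenever the sensing regions are disks of bounded radius ratio.*

## 10 Final Remarks

Lemma 6 uses no geometry, so it applies to any covering problem whose solutions can be arranged in a lane system with a bounded number of lanes. Bounded radius ratio is used only to obtain such a system.

With arbitrary radii, small disks can form further lanes along the boundaries of large ones, at an unbounded number of scales. We do not know how to handle this, and a PTAS for arbitrary weighted disks remains open. It would also be interesting to make the exponent polynomial in $1/\epsilon$. The exponential dependence comes only from the tower height $H=q^g$.

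## Appendix A Missing Proofs

### A.1 Missing Proofs in Section 6.1

**Lemma 8.** *Each type has $O(\sigma^{-3})$ exceptional disks.*

*Proof.* Let $o$ be the center of the representative. Every disk $v$ of the type contains $o$, and its circle has a polar equation $R_v(\psi)$ about $o$. The function $R_v$ stays within $3\tau$ of the radius of the representative. The point of $\partial v$ in direction $\psi$ is exposed exactly when $R_v(\psi)$ is largest within the type.

Partition the directions into $O(1/\sigma)$ arcs of length at most $\sigma/(4\rho)$. Two points of $\partial v$ with directions in the same arc are less than $\sigma$ apart. So an exceptional disk has exposed points in three distinct arcs.

If $v$ and $v'$ both have exposed points in an arc, then $R_v-R_{v'}$ vanishes somewhere in that arc. Distinct circles do not share three points. Hence each triple of arcs accounts for at most one exceptional disk. ∎

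### A.2 Missing Proofs in Section 6.2

**Lemma 9.** *Four lines cut $Q$ into cells of two kinds. In a cell of the first kind, every open point is covered by a disk of tilt greater than $\beta$. In a cell of the second kind, every open point is covered by a disk of tilt less than $3\beta$.*

*Proof.* Every disk covering an open point of $Q$ has a present type. Let $U_{\rm E}$ and $U_{\rm W}$ be the sets of open points of $Q$ covered by disks of tilt at most $\beta$ that point right and left, respectively. Define $U_{\rm N}$ and $U_{\rm S}$ in the same way from disks of tilt at least $3\beta$ that point up and down.

Take $p\in U_{\rm N}\setminus U_{\rm E}$ and $p'\in U_{\rm E}\setminus U_{\rm N}$, and let $y$ be their midpoint. Some disk $u$ of the northern class contains $p$ but not $p'$. Some disk $u'$ of the eastern class contains $p'$ but not $p$. Therefore
$$(p-p')\cdot(c_u-y)>0>(p-p')\cdot(c_{u'}-y).$$
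By (2), the direction of $c_u-y$ lies in $[2.9\beta,\pi-2.9\beta]$, and that of $c_{u'}-y$ lies in $[-1.1\beta,1.1\beta]$. So the direction of $p-p'$ lies in $(\pi/2-1.1\beta,\ 3\pi/2-2.9\beta)$.

This arc is shorter than $\pi$ and does not depend on $p,p'$. Hence a line strictly separates $U_{\rm N}\setminus U_{\rm E}$ from $U_{\rm E}\setminus U_{\rm N}$, and we may choose it to avoid $P$. On each side of the line, one of $U_{\rm N},U_{\rm E}$ contains the other.

Draw such a line for each pair in $\{{\rm E},{\rm W}\}\times\{{\rm N},{\rm S}\}$, and restrict all four sets to one cell. If each of $U_{\rm E},U_{\rm W}$ is contained in $U_{\rm N}$ or in $U_{\rm S}$, the cell is of the first kind. Otherwise one of $U_{\rm E},U_{\rm W}$ contains both $U_{\rm N}$ and $U_{\rm S}$, and the cell is of the second kind. ∎

### A.3 Missing Proofs in Section 6.3

**Lemma 11.** *Property P3 holds. Property P4 holds with $(\rho/\epsilon)^{O(1)}$ bundles.*

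*Proof.* Long copies belong to regular disks and use only main lanes. Fix a side of the main lane of a square $Q$. After a rotation, we may assume that its family points upward.

For a long copy $v$ on this side, let $t_v$ be the tip of its first point here. Let $t'_v$, its *far tip*, be the tip of its first point on its other side. These tips lie in different squares, at distance at least $3\sigma$ from the grid lines. Thus $|t_vt'_v|\ge6\sigma$.

**Property P3:** Suppose that a point of $v$ lies between two points of another copy $u$. Then $g_u-g_v$ has signs $-,+,-$ at these three points. So the circles cross at two points $z,z'$ on the lower arc of $u$, between two of its tips.

By (3), those tips are within $O(\tau/\beta)$ of $Q$. An arc with a chord of length $O(\mu)$ that is at most a semicircle stays within $O(\mu^2)$ of the chord. Consequently $z$, $z'$ and the lower arc of $v$ between them lie within $O(\beta^8)<\sigma$ of $Q$.

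This arc is the part of $\partial v$ outside $u$. The far tip $t'_v$ is at distance at least $3\sigma$ from $Q$. So it lies inside $u$, and $|t'_vz||t'_vz'|\ge4\sigma^2=4\beta^{12}$. This contradicts Lemma 10.

**Two nearly monotone angles:** Let $\alpha_v\in(0,\pi)$ be the direction of $c_v-t_v$. Let $\theta_v\in(\alpha_v-\pi/2,\alpha_v+\pi/2)$ be the direction of $t'_v-t_v$. Cut the $x$-range of $Q$ into stretches of length at most $\beta^{30}$, and put $\eta=\beta^{22}$.

We claim that if $v$ precedes $u$ among the long copies, and their first points lie in the same stretch, then
$$\alpha_u\le\alpha_v+\eta,\qquad\theta_u\le\theta_v+\eta.\tag{4}$$

Between $t_v$ and $t_u$, the function $g_v-g_u$ changes from negative to positive at a crossing $z$. The point $z$ is within $O(\beta^{29})$ of both tips. Measuring the angles from $z$ instead of from the tips changes them by $O(\beta^{29}/\sigma)=O(\beta^{23})$.

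At $z$, the slope of $g_v$ is at least that of $g_u$. The slope of a lower arc is $-\cot\alpha$, where $\alpha$ is the direction toward the center. This is increasing in $\alpha$, which gives the first inequality of (4).

Let $z^*$ be the other crossing, and let $\phi$ be its direction from $z$. As a point moves counterclockwise from $z$ along either circle, its direction from $z$ increases. Moving in this way, $\partial v$ enters $u$ at $z$ and leaves it at $z^*$, while $\partial u$ leaves $v$ at $z$ and enters it at $z^*$.

So if $t'_v$ is not in the interior of $u$, its direction from $z$ is at least $\phi$. If it is in the interior of $u$, Lemma 10 and $|t'_vz|\ge5\sigma$ give $|t'_vz^*|=O(\beta^{32})$. Its direction is then at least $\phi-O(\beta^{26})$. Symmetrically, the direction of $t'_u$ is at most $\phi+O(\beta^{26})$. The second inequality of (4) follows.

**Batches:** Scan the long copies of each stretch in order. Start a new *batch* whenever $\alpha$ or $\theta$ is more than $2\eta$ below its value at the first copy of the current batch. By (4), each angle varies by at most $3\eta$ within a batch. Also, $\alpha+\theta$ falls by more than $\eta$ from the start of one batch to the start of the next. So each stretch has $O(1/\eta)$ batches.

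Let $v,u$ be in one batch. We show that they have the same other side. Let their chords $t_vt'_v$ and $t_ut'_u$ have lengths $s$ and $s'$, where by symmetry $s\le s'$. Then $t'_v$ is within $O(\eta)$ of the point $y$ at distance $s$ along the chord of $u$. By (3),
$$s(s'-s)=f_u(y)\le O(\eta).$$
Hence $|t'_vt'_u|=O(\eta/\sigma)=O(\beta^{16})$, and the far tips lie in the same square.

The direction from $t'_v$ to $c_v$ is $2\theta_v-\alpha_v+\pi$. It differs from the corresponding direction for $u$ by at most $9\eta$. Both have tilt at least $4\beta$, so the two disks lie in the same family there.

Now let $v$ precede $u$. On the other side, their arcs cross between the far tips, within $O(\beta^{15})$ of them. This crossing is not $z$, so it is $z^*$, where $\partial v$ leaves $u$ when traversed counterclockwise. Thus $t'_u$ comes before $t'_v$ in the counterclockwise direction. That direction is rightward for an upward family and leftward for a downward one. So the whole batch appears on the other side in the same order or in the opposite order.

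**Property P4:** Form the batches on every side. Let a bundle consist of all long copies that belong to the same two batches $A$ and $A'$.

Suppose a long copy lies between two members of a bundle on the side of $A$. It belongs to $A$, since batches are consecutive. It therefore lies between the same two members on the side of $A'$, and so belongs to $A'$. By symmetry, bundles are consecutive on both sides. Their two orders are equal or opposite, as shown above.

There are $(\rho/\epsilon)^{O(1)}$ batches in total, and the number of bundles is at most the square of this number. ∎
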